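\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\ce}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Intermediate Jacobians and Cohomology Rings of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

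\begin{document}
\maketitle

\section{Introduction}\label{s:intro}

The ground field is $\C$. Curves are smooth, projective and connected. Cohomology has rational coefficients unless others are shown, and integral Hodge structures are taken modulo torsion.

Let $X$ be a curve of genus $g\ge2$, and $G$ a connected reductive group whose derived group $G'$ is almost simple. Fix a topological type $\delta\in\pi_1(G)$ and a $G/G'$-bundle $L$ of the type induced by $\delta$. We write $\cs=\cs_X(G,\delta,L)$ for the moduli space of semistable $G$-bundles $E$ of type $\delta$ with $E/G'\simeq L$. It is a normal projective variety of dimension $N=(g-1)\dim G'$ \cite{Ra}, and its stable locus $\cs^s$ has finite quotient singularities. For $G=GL_n$ and $\deg L=d$ these are the spaces $\mathcal{SU}_X(n,L)$ and $\mathcal{SU}^s_X(n,L)$. Call the data \emph{exceptional} if $g=2$, $G'$ has type $A_1$, and $\delta$ is trivial in $\pi_1(PGL_2)$.

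Our first result gives the exact range of validity of the theorem of Arapura and Sastry \cite[Theorem 1.1]{AS1}, for all these groups.

\begin{thm}\label{thm:main}
If the data are not exceptional, then $H^3(\cs^s)$ is pure of type $\{(1,2),(2,1)\}$, the intermediate Jacobian
$$J^2(\cs^s)=H^3(\cs^s,\C)\big/\bigl(F^2+H^3(\cs^s,\Z)\bigr)$$
has a natural principal polarization $\Theta$, and $(J^2(\cs^s),\Theta)$ is isomorphic to the principally polarized Jacobian $J(X)$. The same holds with $IH^3(\cs)$ in place of $H^3(\cs^s)$.

If the data are exceptional, then $H^3(\cs^s)$ has dimension $5$ and weight $4$, and the variety $\cs$ does not depend on $X$.
\end{thm}

As in \cite{AS1}, ``natural'' means that $\Theta$ is preserved by isomorphisms of varieties. Below, a subscript $1$ refers to a second set of data.

\begin{cor}\label{cor:torelli}
If neither set of data is exceptional, and $\cs\simeq\cs_1$ or $\cs^s\simeq\cs_1^s$, then $X\simeq X_1$.
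\end{cor}

\begin{proof}
Theorem \ref{thm:main} identifies the polarized Jacobians, and the classical Torelli theorem applies.
\end{proof}

The construction of $\Theta$ uses the compactification $\cs$, because $\cs^s$ in general has no fundamental class on which to evaluate a cup product. Our second result is that for vector bundles the cup product determines $\Theta$ nevertheless. In particular $\pm\Theta$ is an invariant of the homotopy type of $\cs^s$.

\begin{thm}\label{thm:ring}
Let $\cs^s=\mathcal{SU}^s_X(n,L)$ and $\cs_1^s=\mathcal{SU}^s_{X_1}(n_1,L_1)$, with $g,g_1\ge3$, $n,n_1\ge2$ and arbitrary degrees $d,d_1$. Let $\phi\colon H^*(\cs^s)\to H^*(\cs_1^s)$ be any isomorphism of graded rings. Then $g=g_1$, $n=n_1$, $d\equiv\pm d_1\pmod n$, and $\phi$ carries $\Theta$ to a multiple of $\Theta_1$.
\end{thm}

This gives a global Torelli theorem for the moduli spaces themselves.

\begin{cor}\label{cor:ring}
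The varieties $\cs^s$ and $\cs^s_1$ of Theorem \ref{thm:ring} are isomorphic if and only if there is a graded ring isomorphism $H^*(\cs^s)\to H^*(\cs_1^s)$ which is an isomorphism of integral Hodge structures in degree $3$.
\end{cor}

\begin{proof}
Such an isomorphism carries $\Theta$ to a principal polarization proportional to $\Theta_1$, hence to $\Theta_1$. So $X\simeq X_1$. As $n=n_1$ and $d\equiv\pm d_1$, tensoring with a line bundle, and dualizing if necessary, identifies the moduli spaces. The converse is clear.
\end{proof}

For arbitrary groups we prove the following.

\begin{thm}\label{thm:ringG}
Fix $G$ and $\delta$, and let $X,X_1$ have genus at least $5$. If there is an isomorphism of graded rings $H^*(\cs^s,\Z)\simeq H^*(\cs_1^s,\Z)$ respecting the mixed Hodge structures, then $X\simeq X_1$.
\end{thm}

For vector bundles of coprime rank and degree, Theorem \ref{thm:main} goes back to Mumford--Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR2}. Balaji \cite{Ba} treated a desingularization in rank two. The non-coprime statement appears in \cite{AS1} for $g\ge3$, leaving out $g=3$, $n=2$; the published version \cite{AS2} has a smaller range. The best earlier result we know is that of Mu\~noz \cite[Theorem 1.3]{Mu}. It covers all non-exceptional spaces of vector bundles except $(g,n)=(3,2)$ and $(2,3)$ with $n\mid d$, which are left open there. Theorem \ref{thm:main} settles these two cases and adds all other groups. Corollary \ref{cor:torelli} is known by other methods for $g\ge3$ \cite{KP,BH}, and for vector bundles also for $g=2$ (see \cite{GGL}). Its new cases are the other groups in genus two.

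In the coprime case the assertion about $\Theta$ in Theorem \ref{thm:ring} is immediate from Poincar\'e duality. Biswas and Mu\~noz \cite{BM} obtained a polarization from cup products on a non-compact moduli space of connections. We know of no earlier result of this kind for a non-compact $\cs^s$. In place of duality we use the first few relations among the Atiyah--Bott generators. Unlike the range in Theorem \ref{thm:main}, the genus bounds in Theorems \ref{thm:ring} and \ref{thm:ringG} are not claimed to be optimal.

\section{The Main Ideas}\label{s:ideas}

Let $\cm$ be the smooth connected stack of all $G$-bundles $E$ of type $\delta$ with an isomorphism $E/G'\simeq L$. In any bounded range of degrees its cohomology is that of an open substack which is the quotient of a smooth variety by a linear group. So we may use mixed Hodge theory and Gysin maps on it (see \cite{De,Dh}). The stable substack $\cm^s$ has finite stabilizers, whence $H^*(\cm^s)=H^*(\cs^s)$. Put
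$$A=H^*(\cm),\qquad I=\ker\bigl(A\to H^*(\cs^s)\bigr),\qquad H=H_1(X).$$
Let $\Sp$ be the group of the intersection form $\langle\ ,\ \rangle$ on $H$. The proofs have three steps.

\begin{step}
Show that $A^3\to H^3(\cs^s)$ is bijective. This identifies the rational Hodge structure.
\end{step}
\begin{step}
Polarize it by intersection cohomology, and identify the lattice and the polarization using the mapping class group.
\end{step}
\begin{step}
Show that automorphisms of $A$ which preserve $I$ also preserve the intersection form, up to a scalar, on a suitable space of generators.
\end{step}

\subsection{The isomorphism $H^1(X)(-1)\simeq H^3(\cs^s)$}\label{ss:iso}
Choose basic invariant polynomials $q_k$ on $\mathfrak g'=\operatorname{Lie}G'$, labelled by their degrees $k$. The least degree is $2$ and the greatest is the Coxeter number $h$. These two occur once each; the repetition of another degree in type $D_{2m}$ will play no role. Let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(X)$, with $e_i$ paired with $e_{i+g}$, and let $\eta$ be the class of a point. View $q_k$ as a characteristic class of the universal bundle on $X\times\cm$, and write
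$$q_k=a_k+\sum_i e_i\,b_k^i+\eta f_k .$$
By Atiyah and Bott \cite[\S\S2, 10]{AB}, $A$ is the free graded commutative algebra on the classes $a_k$, $b_k^i$, $f_k$, of degrees $2k$, $2k-1$, $2k-2$. In particular $A^i$ is pure of weight $i$. For $v\in H$ let $b_k(v)=\sum e_i(v)b^i_k$. For $k=2$ and $k=h$, the map $b_k$ identifies the indecomposable quotient of $A^{2k-1}$ with
\begin{equation}\label{eq:indec}
H(-k)=H^1(X)(1-k).
\end{equation}
We prove the following in \S\ref{s:locus}.

\begin{prop}\label{prop:low}
For non-exceptional data, $A^i\to H^i(\cs^s)$ is bijective for $i\le3$, and $\cs\setminus\cs^s$ has codimension at least $3$ in $\cs$.
\end{prop}

Thus $H^1(\cs^s)=0$, $H^2(\cs^s)=\Q$ and $H^3(\cs^s)\simeq H^1(X)(-1)$.

Let $K$ be the simply connected compact group of the type of $G'$. Let $\zeta$ be the image of $\delta$ in its centre $\pi_1(G_{\rm ad})$, and put
$$R=\{(x_i,y_i)\in K^{2g}:\textstyle\prod[x_i,y_i]=\zeta\}.$$
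The theorem of Narasimhan--Seshadri and Ramanathan \cite{NS,Ra} gives a homeomorphism $\cs\approx R/(K\times\pi_1(G')^{2g})$. The stable points are those with finite stabilizer, and over them the $q_k$ are the characteristic classes of the tautological flat adjoint bundle. We draw two consequences.

First, the pair $(A,I)$ depends only on $g$, $K$ and $\zeta$, and $\cs^s$ is a finite quotient of the corresponding space for a group with $G'$ simply connected.

Second, the orientation preserving diffeomorphisms of $X$ which fix a disc act on $R$, hence by homeomorphisms on $(\cs,\cs^s)$. They fix the $a_k$ and $f_k$, and the maps $b_k$ are equivariant. Their image in $\Sp$ is $\Sp(\Z)$, which is Zariski dense. So $I$ is stable under the evident action of $\Sp$ on $A$.

\begin{lem}\label{lem:lattice}
An $\Sp(\Z)$-stable lattice in $H$ is a rational multiple of $H_1(X,\Z)$. An $\Sp(\Z)$-stable line of bilinear forms on $H$ is spanned by $\langle\ ,\ \rangle$.
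\end{lem}

\begin{proof}
The group is transitive on primitive vectors. So if the lattice contains $mv$, with $v$ primitive and $m\in\Q$, it contains $mH_1(X,\Z)$. It is therefore a sum of such multiples. The second statement follows from Zariski density and Schur's lemma.
\end{proof}

\subsection{The polarization on $H^3(\cs^s)$}\label{ss:pol}
We now prove Theorem \ref{thm:main}. The use of intersection cohomology is suggested in \cite[Remark 2.3]{AS1}. Lemma \ref{lem:lattice} is a topological form of the argument, credited there to Ramanan, that a natural polarization is a multiple of the canonical one.

Suppose the data are not exceptional, and let $T=\cs\setminus\cs^s$. Place the intersection complex $IC$ so that it restricts to $\Q$ on $\cs^s$, and consider
$$H^3_T(\cs,IC)\to IH^3(\cs)\to H^3(\cs^s)\to H^4_T(\cs,IC).$$
The first group vanishes by the cosupport condition, since $T$ has codimension at least $3$. The last has weights $\ge4$ \cite{Sa}, while $H^3(\cs^s)$ has weight $3$. So the middle map is an isomorphism. Also $IH^1(\cs)=H^1(\cs^s)=0$, so $IH^3(\cs)$ is primitive. By the Hodge--Riemann relations \cite{Sa}, for an ample class $\omega$ the pairing
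$$Q(x,y)=(\omega^{N-3}x,\,y)$$
polarizes $IH^3(\cs)$, up to the usual sign.

Next, $H^2(\cs)=\Q\omega$. Indeed, let $p\colon\cm^{ss}\to\cs$ be the natural map. By Luna's slice theorem the stalk of $R^ip_*\Q$ at a polystable bundle is the $i$-th cohomology of the classifying space of its stabilizer. Hence $p_*\Q=\Q$ and $R^1p_*\Q=0$, so $H^2(\cs)$ injects into $H^2(\cm^{ss})$. The latter is $A^2=\Q$, because $\cm\setminus\cm^{ss}$ has codimension at least $2$ (\S\ref{ss:codim}).

Intersection cohomology, with its integral lattice and, up to sign, its pairing, is a topological invariant \cite{GM}. So every homeomorphism of $\cs$ preserves the line $\Q Q$. By Lemma \ref{lem:lattice}, $b_2$ identifies $Q$ with a multiple of $\langle\ ,\ \rangle$. It also identifies each of the lattices $H^3(\cs^s,\Z)$ and $IH^3(\cs,\Z)$ with a multiple of $H_1(X,\Z)$. On either lattice define $\Theta$ to be the unique multiple of $Q$ which is a primitive integral polarization. A rational multiple of $b_2$ then identifies the polarized integral Hodge structure with $H^1(X,\Z)(-1)$.

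An isomorphism $\cs\to\cs_1$ evidently preserves $\Theta$. An isomorphism $\cs^s\to\cs_1^s$ extends to one, as follows. The smooth locus of $\cs^s$ has $H^1=0$, so a line bundle on $\cs^s$ with vanishing rational Chern class is torsion. As $H^2(\cs^s)=\Q$, the isomorphism matches non-zero powers of ample bundles on $\cs$ and $\cs_1$. These powers have the same sign, as one sees from their sections. By normality, $\cs$ and $\cs_1$ are the $\operatorname{Proj}$ of the section rings over the stable loci.

Finally let the data be exceptional. For $G'=SL_2$ we have $\cs=\PP^3$, and $T$ is the Kummer surface $J(X)/\pm1$ \cite{NR1}. Hence $H^3_c(\cs^s)=H^2(J(X))/H^2(\PP^3)$, and Poincar\'e duality gives the assertion. For $G'=PGL_2$ one divides by the two-torsion of $J(X)$. This group acts trivially on $H^2(J(X))$, and acts on $\PP^3$ by the Heisenberg representation, which does not depend on $X$. \qed

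\subsection{The group $\Gamma$}\label{ss:gamma}
Let $\fb\subset A$ be the ideal generated by the classes of odd degree, and $A_0=A/\fb$. Let $\Aut(A,I)$ be the group of graded automorphisms of $A$ preserving $I$, and let $\Gamma$ be the subgroup generated by the conjugates of $\Sp(\Q)$. If $\Sp$ acts trivially on an $\Aut(A,I)$-module, such as $A_0$, then so does $\Gamma$. When the degree $k$ occurs once, we write $\sigma_k\in GL(H)$ for the action of $\sigma\in\Aut(A,I)$ on the indecomposables of degree $2k-1$.

\begin{lem}\label{lem:gamma}
Suppose that $A\to H^*(\cs^s)$ is bijective in degrees $\le2h$. Let $k$ be $2$ or $h$, and suppose that $\sigma_k$ is a symplectic similitude for every $\sigma\in\Gamma$. Then, for data with the same $g,G,\delta$, every graded ring isomorphism $\phi\colon H^*(\cs^s)\to H^*(\cs_1^s)$ induces a similitude on the indecomposables of degree $2k-1$.
\end{lem}

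\begin{proof}
Identify $(A,I)$ with $(A_1,I_1)$ by an orientation preserving diffeomorphism of the curves. Since $A$ is free on generators of degree $\le2h$, the map $\phi$ lifts uniquely to an element of $\Aut(A,I)$. As $\phi\Sp(\Q)\phi^{-1}\subset\Gamma$, the form $\langle\phi_k\,\cdot\,,\phi_k\,\cdot\,\rangle$ spans an $\Sp$-stable line. Apply Lemma \ref{lem:lattice}.
\end{proof}

For $\xi\in H^\vee$, let $D_\xi$ be the odd derivation of $A$ which sends $b_h(v)$ to $\xi(v)$ and kills the other generators. As $A^1=0$, these are all the derivations of degree $1-2h$. Consequently
\begin{equation}\label{eq:der}
\sigma D_\xi\sigma^{-1}=D_{\xi\circ\sigma_h^{-1}}\qquad(\sigma\in\Aut(A,I)).
\end{equation}

\section{The non-stable locus}\label{s:locus}

By \S\ref{ss:iso} we may assume from now on that $G'$ is simply connected.

\subsection{Codimension estimates}\label{ss:codim}
Let $P$ be a standard maximal parabolic subgroup, with Levi factor $M$ and nilradical $\fu$. The stack of bundles in $\cm$ with a reduction to $P$ is smooth. Its components are distinguished by the degree of the vector bundle associated with $\fu$, and this degree runs through a residue class modulo the Fano index of $G/P$. The index is at least $2$.

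Let $\iota_j\colon\cp_j\to\cm$ be the components with $\deg\fu\ge0$, for all $P$. Their images cover $Z=\cm\setminus\cm^s$. By Riemann--Roch,
$$c_j:=\dim\cm-\dim\cp_j=(g-1)\dim G/P+\deg\fu .$$
Put $c=\min c_j$, and let $j=1,\dots,s$ be the indices with $c_j=c$. The simple root in $\fu$ is joined to the highest root, of height $h-1$, by a chain of roots in $\fu$ of successive heights. Hence
\begin{equation}\label{eq:cbound}
c\ge(g-1)(h-1).
\end{equation}
For non-exceptional data, $c\ge2$.

A degenerating family of reductions to $P$ has as its limit a reduction of greater degree. So $\iota_j$ is proper away from the closed substack of bundles having a reduction to $P$ of greater degree. This substack has codimension $\ge c+2$, and removing it does not change $A^i$ for $i\le2c+2$. We obtain Gysin maps $\iota_{j*}\colon H^m(\cp_j)\to A^{2c+m}$ for $j\le s$ and $m\le2$.

\begin{lem}\label{lem:gysin}
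\begin{enumerate}
\item[(a)] $A^i\to H^i(\cs^s)$ is bijective for $i\le2c-2$ and injective for $i=2c-1$. We have $\dim I^{2c}\le s$, and in case of equality the map is also bijective for $i=2c-1$.
\item[(b)] If no $c_j$ equals $c+1$, then $I^{2c+m}=\sum_{j\le s}\iota_{j*}H^m(\cp_j)$ for $m\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^i_Z(\cm)$ vanishes for $i<2c$. For $i=2c$ it has as a basis the components of $Z$ of codimension $c$, of which there are at most $s$. This gives (a).

For (b), remove the closure of the images of the $\cp_j$ with $c_j\ge c+2$. What remains of $Z$ is covered properly by open substacks of $\cp_1,\dots,\cp_s$. Since $A^i$ is pure, $I^i$ is the image of the part of lowest weight $i$ in $H^i_Z$. Proper surjections are surjective on the lowest weight part of Borel--Moore homology, and so are restrictions to open subsets \cite[\S8.2]{De}.
\end{proof}

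A point of $\cs\setminus\cs^s$ comes from a semistable $M$-bundle with $\deg\fu=0$, for some $P$. Such bundles have $(g-1)\dim(M\cap G')+1$ moduli, so they fill a set of codimension at least $2(g-1)\dim G/P-1$. This is at least $3$ unless $g=2$ and $G'$ has type $A_1$. In that case such bundles exist only for exceptional data. The second assertion of Proposition \ref{prop:low} follows.

\subsection{Mumford's relations}\label{ss:mumford}
Let $G=GL_n$, so that $h=n$, and assume $g\ge3$ or $n\le3$. After dualizing if necessary, $\epsilon=n\lceil d/n\rceil-d$ satisfies $0\le\epsilon\le n/2$. Subbundles of rank between $2$ and $n-2$ have
$$c_j\ge2(n-2)(g-1)\ge(n-1)(g-1)+2(n-3),$$
and $2(n-3)\ge n/2$ for $n\ge4$, with equality only for $n=4$. Therefore
\begin{equation}\label{eq:c}
c=(n-1)(g-1)+\epsilon,\qquad s\le3 .
\end{equation}

Take for $q_k$, $2\le k\le n$, the $k$-th power sum of the trace-free Chern roots, divided by $k$. Let $\pi_*$ be integration over $X$, and put
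$$\fa=(a_2,\dots,a_n),\qquad\beta_k=\sum_ie_ib_k^i,\qquad\gamma_{kl}=\pi_*(\beta_k\beta_l).$$
Set $\kappa_m=-1/n$ for $m<n$ and $\kappa_m=1/m-1/n$ for $m\ge n$. Define
$$\Phi(t)=\exp\Bigl(\sum_k\frac{f_k\,t^{k-1}}{k-1}+\frac12\sum_{k,l}\kappa_{k+l-1}\gamma_{kl}\,t^{k+l-1}\Bigr)=\sum_m\Phi_mt^m .$$
The relations below are Mumford's (see \cite[\S9]{AB}). The computation extends Zagier's in rank two \cite{Za}.

\begin{lem}\label{lem:mumford}
There are elements $\rho\in I^{2c}$ and $\rho(v)\in I^{2c+1}$, linear in $v\in H$, with
$$\rho\equiv\Phi_c,\qquad\rho(v)\equiv\sum_k\Phi_{c+1-k}\,b_k(v)\pmod\fa .$$
If $\epsilon=0$, the same holds with $f_k,b_k$ replaced by $(-1)^kf_k,(-1)^kb_k$.
\end{lem}

\begin{proof}
Let $\ce$ be the universal bundle. Let $J$ be the Picard variety of degree $-\lceil d/n\rceil$, with normalized Poincar\'e bundle $\mathcal L$. The mixed K\"unneth component of $c_1(\mathcal L)$ is $\lambda=\sum e_iu_i$, where the $u_i$ form a basis of $H^1(J)$, and $\pi_*\lambda^2=-2\theta$ for the theta class $\theta$. On $\cm^s\times J$ the class $V=-R\pi_*(\ce\otimes\mathcal L)$ is that of a vector bundle of rank $n(g-1)+\epsilon=c+g-1$. So its Chern classes of degree $\ge c+g$ vanish there.

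Work modulo $\fa$, and define $q_m$ for $m>n$ by the same power sums. Any product of three $q$'s is then zero. Since $\exp(-\sum q_mt^m)$ is a polynomial of degree $\le n$, we get
$$q_m=\tfrac12\,\eta\sum_{k+l=m}\gamma_{kl}\qquad(m>n).$$
Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:grr}
\ch V=-\pi_*\Bigl[\bigl(1-(g-1+\epsilon/n)\eta\bigr)\,e^\lambda\Bigl(n+\sum_{m\ge2}\frac{q_m}{(m-1)!}\Bigr)\Bigr].
\end{equation}
Now $\log c_t(V^\vee)=-\sum_{m\ge1}(m-1)!\,\ch_m(V)t^m$. With $\beta(t)=\sum\beta_kt^k$, this reads
$$\log c_t(V^\vee)=\sum_{m\ge2}\frac{\pi_*q_m}{m-1}t^{m-1}+\pi_*\Bigl(\frac{nt}2\lambda^2+\lambda\beta(t)\Bigr)
=\log\Phi(t)+\frac{nt}2\,\pi_*\Bigl(\lambda+\frac{\beta(t)}{nt}\Bigr)^2 .$$
Integration over $J$ extracts the top coefficient in the $u_i$, and is unchanged when the $u_i$ are translated by odd elements of $A$. Hence, writing $b^i(t)=\sum b_k^it^k$,
\begin{equation}\label{eq:gauss}
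\int_Jc_t(V^\vee)=(-nt)^g\Phi(t),\qquad\int_Ju_i\,c_t(V^\vee)=(-nt)^{g-1}b^i(t)\Phi(t).
\end{equation}
Take the coefficients of $t^{c+g}$. For the last assertion use $\ce^\vee$ in place of $\ce$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:low}]
If $c\ge3$, use Lemma \ref{lem:gysin}(a). Otherwise \eqref{eq:cbound} shows that $G'$ has type $A_1$ or $A_2$. By \eqref{eq:c} we then have $c=2$, and $(g,n,\epsilon)$ is $(3,2,0)$, $(2,2,1)$ or $(2,3,0)$. In the first two cases $s=1$, and $\rho\equiv f_2^2/2$ is not zero. In the third $s=2$, and we have two independent relations, congruent to $(f_2^2\pm f_3)/2$. So $\dim I^4=s$ in each case, and Lemma \ref{lem:gysin}(a) applies again.
\end{proof}

\section{Polarizations for vector bundles}\label{s:vb}

We keep the notation of \S\ref{ss:mumford}, with $g\ge3$. Unless $(g,n,\epsilon)=(3,2,0)$ we have $c\ge n+1$, so $A\to H^*(\cs^s)$ is bijective in degrees $\le2n$.

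The module $\bar\fb=\fb/(\fb^2+\fa\fb)$ is free over $\Q[f_2,\dots,f_n]$ on the $b_k^i$. Since $\Gamma$ is trivial on $A_0$, it acts linearly on $\bar\fb$. For reasons of degree, $\sigma b_k(v)-b_k(\sigma_kv)$ involves only the $b_l$ with $l<k$. Let $\varphi_m\in\Q[f_2,\dots,f_n]$ be the reduction of $\Phi_m$ modulo $\fb$. It is non-zero for $m\ge0$, and we put $\varphi_m=0$ for $m<0$.

\begin{lem}\label{lem:link}
Let $m\ge n+1$, let $\mu_2,\dots,\mu_n$ be non-zero rational numbers, and put $w(v)=\sum_k\mu_k\varphi_{m-k}b_k(v)\in\bar\fb$. If $\sigma\in\Gamma$ preserves $w(H)$, then $\sigma_2=\dots=\sigma_n$.
\end{lem}

\begin{proof}
We have the recursion $i\varphi_i=\sum_kf_k\varphi_{i-k+1}$. So at a point where the $n-1$ consecutive polynomials $\varphi_{m-n},\dots,\varphi_{m-2}$ vanish, all later ones vanish too. Then $\exp(\sum f_kt^{k-1}/(k-1))$ is a polynomial in $t$, and the point is the origin. As these are $n-1$ homogeneous polynomials of positive degree in $n-1$ variables, none of them lies in the ideal generated by the others.

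Write $\sigma w(v)=w(\tau v)$ with $\tau\in GL(H)$. Comparing the coefficients of $b_k$, we find that the entries of $\varphi_{m-k}(\sigma_k-\tau)$ lie in the ideal generated by the $\varphi_{m-l}$ with $l>k$. Hence $\sigma_k=\tau$.
\end{proof}

\begin{prop}\label{prop:vb}
Assume $(g,\epsilon)\ne(3,1)$ and $(g,n,\epsilon)\ne(3,2,0)$. Then $\sigma_2\in\Sp$ for every $\sigma\in\Gamma$.
\end{prop}

\begin{proof}
Since $\dim I^{2c}\le3<2g$, the group $\Sp$ acts trivially on $I^{2c}$. So $\Gamma$ fixes $\rho$, and by \eqref{eq:der},
\begin{equation}\label{eq:Drho}
\sigma(D_\xi\rho)=D_{\xi\circ\sigma_n^{-1}}\,\rho .
\end{equation}
Let $\xi\mapsto\xi^\sharp$ be the isomorphism $H^\vee\to H$ given, with a suitable sign, by the intersection form. Differentiating $\Phi$ gives
$$D_\xi\rho=\sum_{k=2}^n\kappa_{n+k-1}\,\varphi_{c+1-n-k}\,b_k(\xi^\sharp)\quad\text{in }\bar\fb .$$
All the $\kappa_{n+k-1}$ are non-zero. So the last non-zero term has $k=l:=\min(n,c+1-n)\ge2$. Comparing these terms in \eqref{eq:Drho} gives $\sigma_l\xi^\sharp=(\xi\circ\sigma_n^{-1})^\sharp$, that is,
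$$\langle\sigma_lv,\sigma_nv'\rangle=\langle v,v'\rangle .$$
It remains to show that all the $\sigma_k$ are equal. For $n=2$ there is nothing to prove. For $c\ge2n$, apply Lemma \ref{lem:link} to the elements $D_\xi\rho$, with $m=c+1-n$.

The only case left is $g=3$, $\epsilon=0$, $n\ge3$, where $c=2n-2$. Here $s=2$ and no $c_j$ equals $c+1$. Each of $\cp_1,\cp_2$ has the cohomology of a stack of bundles of rank $n-1$ with varying determinant, and so has first Betti number $2g$. By Lemma \ref{lem:gysin}(b), $\dim I^{2c+1}\le4g$.

Lemma \ref{lem:mumford} provides two families in $I^{2c+1}$. Their coefficients of $b_n$ are, up to sign, $\varphi_{n-1}$ and its transform under $f_k\mapsto(-1)^kf_k$. These are linearly independent, as the monomials $f_2^{n-1}$ and $f_2^{n-3}f_3$ show. So the two families span $I^{2c+1}$, and an element of $I^{2c+1}$ is determined by its $b_n$-component in $\bar\fb$. It follows that $\sigma\rho(v)=\rho(\sigma_nv)$. Apply Lemma \ref{lem:link} with $m=c+1$.
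\end{proof}

\begin{lem}\label{lem:coble}
If $(g,n,\epsilon)=(3,2,0)$, the cup product $\Lambda^2H^3(\cs^s)\to H^6(\cs^s)$ has rank one, and its kernel is that of the intersection form $\Lambda^2H\to\Q$.
\end{lem}

\begin{proof}
We drop the subscripts $2$. We have $\dim A^6=17$. By Lemma \ref{lem:gysin}(b), $I^6$ is a quotient of $H^2(J\times B\mathbb G_m)$, of dimension $16$. So $A^6/I^6\ne0$.

As in \eqref{eq:gauss}, $\int_Ju_1u_2c_t(V^\vee)\equiv-2t^5b^1b^2\Phi(t)$ modulo $\fa$. So $I^6$ contains an element congruent to $b^1b^2$. Being $\Sp$-stable, it contains the kernel $\Lambda^2_0H$ of the intersection form.

Now keep the terms in $a$. Modulo $\fb$, formula \eqref{eq:grr} gives $\ch_1V=2\theta-f$, $\ch_2V=2a$ and $\ch_3V=a\theta-af/6$. Together with \eqref{eq:gauss}, this yields
$$(-2t)^{-3}\!\int_Jc_t(V^\vee)=(1+at^2)^3\exp\Bigl(ft-2at^2+\Bigl(\frac{af}3-\frac\gamma{12}\Bigr)t^3\Bigr)+O(t^4).$$
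The coefficients $f^2/2+a$ and $f^3/6+4af/3-\gamma/12$ of $t^2$ and $t^3$ lie in $I$. So modulo $I$ we have $af=-f^3/2$ and $\gamma=-6f^3$. Thus $\gamma$ spans the non-zero space $A^6/I^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The third Betti number gives $g=g_1$. Outside the case of Lemma \ref{lem:coble} we have $c\ge3$, so the cup product on $\Lambda^2H^3$ has a kernel of dimension at most $3$. Hence that case occurs on both sides or on neither, and when it occurs the lemma proves the theorem.

Otherwise, suppose $n<n_1$. Both restriction maps are bijective in degree $2n$, and $\dim A_1^{2n}>\dim A^{2n}$ because of the generator $f_{n+1}$. This is impossible, so $n=n_1$ by symmetry. Now $\phi$ lifts to an isomorphism $(A,I)\to(A_1,I_1)$. The first non-zero degree of $I$ is $2c$, so $c=c_1$. By \eqref{eq:c}, $\epsilon=\epsilon_1$, which means $d\equiv\pm d_1$. After tensoring and dualizing we may assume $d=d_1$.

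If $\epsilon=1$, then $\cs^s=\cs$ is smooth and projective, and $\Theta$ is proportional to $(x,y)\mapsto\omega^{N-3}xy$ for any generator $\omega$ of $H^2$. So $\phi$ preserves it up to a scalar. In all other cases use Proposition \ref{prop:vb} and Lemma \ref{lem:gamma}.
\end{proof}

\section{Polarizations for the other groups}\label{s:G}

In this section $g\ge5$ and $G'$ is not of type $A$. We have no formula for the relations, and argue in the spirit of Lemma \ref{lem:coble} instead. We show that $I^{2c+2}\cap\fb$ contains more copies of $\Lambda^2_0H$ than of the trivial representation. This will single out the intersection form on the generators of degree $2h-1$.

\subsection{Three lemmas}

\begin{lem}\label{lem:table}
No $c_j$ equals $c+1$. For $j\le s$ the Levi factor $M$ has almost simple derived group $M'$. Either $\deg\fu=0$ for all $j\le s$, or $s=1$.
\end{lem}

\begin{proof}
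The parabolics with $\dim G/P$ minimal belong to end nodes of the Dynkin diagram, so their $M'$ is almost simple. If $\zeta=1$, every $P$ admits $\deg\fu=0$, and the lemma follows from $g-1\ge4$. In general $\deg\fu$, divided by the index of $G/P$, is congruent modulo $\Z$ to the value on $\zeta$ of the fundamental weight of $P$. For $\zeta\ne1$ this gives the following table. Its third column lists the least non-negative degree for each $P$ with $\dim G/P$ minimal.
$$\begin{array}{l|c|c|c}
&\min\dim G/P&\deg\fu&\text{other }\dim G/P\\ \hline
B_2&3&0,\ 2&\\
B_n,\ n\ge3&2n-1&0&\ge2n\\
C_n,\ n\ge3&2n-1&n&\ge3n-3\\
D_4&6&0,\ 3,\ 3&9\\
D_n,\ n\ge5&2n-2&0\text{ or }n-1&\ge3n-5\\
E_6&16&4,\ 8&\ge21\\
E_7&27&9&\ge33
\end{array}$$
For $C_3$ the other two spaces have dimensions $6$ and $7$, and the first has least degree $2$. In every row, therefore, $s=1$ and all other $c_j$ are at least $c+2$.
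\end{proof}

Let $\ft\subset\mathfrak g'$ be a Cartan subalgebra, and let $W$, $W_M$ be the Weyl groups. Let $\varpi\in\ft$ be the fundamental coweight of $P$, and $\chi$ the $W_M$-invariant linear form with $\chi(\varpi)=1$. The map $\ft/W_M\to\ft/W$ is \'etale at $\varpi$. So at this point of $\ft/W_M$ we can write $d\chi=\sum\nu_k\,dq_k$.

\begin{lem}\label{lem:nu}
$\nu_h\ne0$.
\end{lem}

\begin{proof}
Let $e=\sum e_\alpha$ be the sum of the simple root vectors, and $e_P$ the one lying in $\fu$. On $\fu$ the operator $\Pi=\ad\varpi$ is diagonal with positive eigenvalues. Put
$$y=(\Pi+\ad e)^{-1}e_P=\sum_{m\ge0}(-\Pi^{-1}\ad e)^m\,\Pi^{-1}e_P\in\fu .$$
In Lusztig's canonical basis of $\mathfrak g'$ the operators $\ad e_\alpha$ have non-negative matrices (see \cite{Ge}). Only the term $m=h-2$ contributes to the highest root component of $y$. It is a non-empty sum, over chains of roots, of non-zero terms of one sign. So this component is not zero.

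The element $\varpi+y$ is conjugate to $\varpi$, commutes with $x=\varpi+e$, and differs from $x$ by a nilpotent element. So it is the semisimple part of $x$, and $x$ is conjugate to an element $x'\in\operatorname{Lie}M$ with semisimple part $\varpi$. Pull back $d\chi=\sum\nu_k\,dq_k$ to $x'$. The Killing gradients $\nabla q_k(x')$ commute with $x'$ and so lie in $\operatorname{Lie}M$. Hence $\sum\nu_k\nabla q_k(x')$ is a non-zero multiple of $\varpi$. Conjugating back, $\sum\nu_k\nabla q_k(x)$ is a non-zero multiple of $\varpi+y$.

But $\nabla q_k$ is an equivariant polynomial map of degree $k-1$, so $\nabla q_k(x)$ involves only roots of height $\le k-1$. The highest root has height $h-1$, and hence $\nu_h\ne0$.
\end{proof}

\begin{lem}\label{lem:positive}
The class of a non-zero effective cycle $C$ of pure codimension on $\cm$ does not lie in $\fb$.
\end{lem}

\begin{proof}
Fix $p\in X$. For a spherical Schubert variety $Y$ in the affine Grassmannian of $G'$, consider the stack of modifications at $p$ bounded by $Y$. Its two projections $p_1,p_2$ to $\cm$ are flat and projective, and the fibres of $p_1$ are copies of $Y$. By Harder's theorem \cite{Ha}, any two objects of $\cm$ are isomorphic over $X\setminus p$. So the countably many closed substacks $p_1(p_2^{-1}C)$ cover $\cm$, and for some $Y$ we have $p_1(p_2^{-1}C)=\cm$.

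On a general fibre $Y$ of $p_1$, the class $p_2^*[C]\cap[Y]$ is then that of a non-zero effective cycle. It is non-zero because $Y$ is projective. But $Y$ has a paving by affine spaces, so $\fb$ restricts to zero on it.
\end{proof}

\subsection{Restriction to the Levi factor}\label{ss:levi}
Fix $j\le s$, and let $\cn$ be the stack of $M$-bundles underlying $\cp_j$. As in \S\ref{ss:iso},
$$H^*(\cp_j)=H^*(\cn)=A_M\otimes\Lambda(u_1,\dots,u_{2g})\otimes\Q[z].$$
Here $z$ and the $u_i$ are K\"unneth components of the characteristic class $\chi$, and $A_M$ is the algebra $A$ for the group $M$. We use $I_M$, $c_M$ and $h_M$ in the same sense. Let $f$ generate $A_M^2$. Then
$$H^2(\cp_j)=\Lambda^2_0H\oplus\Q\theta\oplus\Q z\oplus\Q f,$$
where $\theta$ spans the invariant line in $\Lambda^2H$.

Let $\cn^s$ be the locus of stable $M$-bundles. Since $M$ is isogenous to the product of $M'$ and a torus, the kernel of restriction to $\cn^s$ is generated by $I_M$. By \eqref{eq:cbound},
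\begin{equation}\label{eq:cM}
c_M\ge4(h_M-1)\ge2h_M\ge4,
\end{equation}
and $c_M=2h_M$ is possible only for $M'=SL_2$.

Let $x=(x_i)\in\bigoplus_{i\le s}H^2(\cp_i)$, and write $\iota_*x=\sum\iota_{i*}x_i$. We claim that
\begin{equation}\label{eq:loc}
\iota_*x|_{\cn^s}=x_+e_++x_-e_-\qquad\text{in }H^*(\cn^s)[z^{-1}].
\end{equation}
Here $x_+=x_j$, and $e_+$, $e_-$ are the Euler classes of $-R\pi_*\fu^\vee$ and $-R\pi_*\fu$. These make sense once $z$ is inverted, because the centre of $M$ acts with non-zero weights. If $\deg\fu>0$, then $x_-=0$. If $\deg\fu=0$, the opposite parabolic defines a map $\cn\to\cp_i$ for some $i\le s$, and $x_-$ is the pull-back of $x_i$. This pull-back changes the signs of $z$ and of the $u$'s.

Suppose first that $\deg\fu>0$, so that $s=1$. For a bundle induced from $\cn^s$, the given reduction is the Harder--Narasimhan reduction. It is the only reduction to $P$ of at least that degree, and it is infinitesimally rigid \cite{Be}. So $\iota_j$ is a closed immersion near such a bundle, with normal space $H^1(X,\fu^\vee)$, and \eqref{eq:loc} is the self-intersection formula.

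Suppose next that $\deg\fu=0$. All the $\iota_i$, $i\le s$, are proper over $\cm^{ss}$, which contains the image of $\cn^s$. Apply the localization formula \cite{AB2} to these maps, for the central one-parameter subgroup of $M$ in the direction of $\varpi$. A fixed reduction is a reduction of the $M$-bundle to a parabolic subgroup of $M$. If the $M$-bundle is stable and this subgroup is proper, the resulting reduction of the $G$-bundle has negative degree. So the fixed locus over $\cn^s$ consists of two copies of $\cn^s$, given by $P$ and its opposite. The relative tangent complexes there are $R\pi_*\fu^\vee$ and $R\pi_*\fu$, and \eqref{eq:loc} follows.

We shall read \eqref{eq:loc} in the ring
$$B=\Lambda(u_1,\dots,u_{2g})\otimes\Q[z^{\pm1},f]/(f^4),$$
obtained by killing $f^4$ and the other generators of $A_M$. This is allowed by \eqref{eq:cM}. In $B$ the class $e_+$ is a unit.

When $\deg\fu=0$ we need more. Let $\fu_m$ be the part of $\fu$ of weight $m$ under $\varpi$, of rank $r_m$. By Riemann--Roch, $-R\pi_*\fu_m$ and $-R\pi_*\fu_m^\vee$ have Chern characters $e^{\pm mz}((g-1)r_m+\omega_m)$ in $B$. Here $\omega_m$ is a combination of $\theta$ and $f$. Up to fixed non-zero constants, its coefficients are $m^2r_m$ and the Dynkin index of $\fu_m$ as an $M'$-module. These indices are non-negative and not all zero. So we may scale $\theta$ and $f$ to make $\sum\omega_m/m=-(\theta+f)$. Then, with non-zero constants $C_\pm$,
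\begin{equation}\label{eq:euler}
e_\pm=C_\pm z^c\exp(\pm\vartheta/z),\qquad\vartheta=\theta+f .
\end{equation}

\begin{lem}\label{lem:count}
The map $\iota_*\colon\bigoplus_{i\le s}H^2(\cp_i)\to I^{2c+2}$ is an isomorphism of $\Sp$-modules. The submodule $U=I^{2c+2}\cap\fb$ is the sum of $s$ copies of $\Lambda^2_0H$ and fewer than $s$ trivial representations.
\end{lem}

\begin{proof}
The map is onto by Lemmas \ref{lem:gysin} and \ref{lem:table}. Suppose that the right side of \eqref{eq:loc} vanishes in $B$, or in $B/(u_1,\dots,u_{2g})$. We claim that $x_j$ vanishes in the same ring.

This is clear if $\deg\fu>0$. Otherwise write $x_j=\mu z+y$, with $y$ not involving $z$. By \eqref{eq:euler}, $x_j\exp(2\vartheta/z)$ has no negative powers of $z$. The coefficients of $z^{-1}$ and $z^{-2}$ give
$$\mu\vartheta^2+y\vartheta=0,\qquad\tfrac23\mu\vartheta^3+y\vartheta^2=0 .$$
As $\vartheta^3\ne0$, we get $\mu=0$ and $y\vartheta=0$. The coefficients of $f^2$ and $f$ now give $y=0$.

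The claim for $B$, used for every $j$, shows that $\iota_*$ followed by the restrictions is injective. This composite and the restrictions are $\Sp$-equivariant, and $I^{2c+2}$ is $\Sp$-stable. So $\iota_*$ is an equivariant isomorphism. The claim for the quotient ring shows that $U\subset\iota_*(\bigoplus\Lambda^2H)$. Since $\Sp$ acts trivially on $A_0$, we have $U\supset\iota_*(\bigoplus\Lambda^2_0H)$.

It remains to see that $\iota_{1*}\theta\notin\fb$. The line bundle $\det\fu$ defines a smooth map from $\cp_1$ to a Picard variety of $X$, and $\theta$ is a non-zero multiple of the pull-back of a theta divisor. The map $\iota_1$ is unramified where $H^0(X,\fu^\vee)=0$. This holds at a general point, as one sees by twisting a stable $M$-bundle by a general central bundle (in degree $0$ a semistable vector bundle has only finitely many isomorphism classes of line subbundles of degree $0$). Taking a general translate of the divisor, we find that $\iota_{1*}\theta$ is a non-zero multiple of the class of a non-zero effective cycle. Apply Lemma \ref{lem:positive}.
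\end{proof}

\subsection{The polarization in degree $2h-1$}

\begin{prop}\label{prop:G}
For every $\sigma\in\Gamma$, the map $\sigma_h$ is a symplectic similitude.
\end{prop}

\begin{proof}
The space $U$ is stable under $\Gamma$. Define $\Delta\colon U\to\Lambda^2H\otimes A_0$ by
$$(\Delta w)(\xi,\xi')=D_\xi D_{\xi'}w\bmod\fb .$$
By \eqref{eq:der} this map is $\Gamma$-equivariant, where $\sigma$ acts by $\sigma_h$ on $H$ and trivially on $A_0$.

We claim that $\Delta$ is injective on the $s$ copies of $\Lambda^2_0H$. It suffices to test a highest weight vector $w=\sum\lambda_i\,\iota_{i*}(u_1u_2)$, with $\lambda_j\ne0$, say. In view of its weight,
$$w\equiv\sum_{k,l}p_{kl}\,b_k^1b_l^2\pmod{\fb^3},\qquad p_{kl}\in A_0,$$
and we must show that $p_{hh}\ne0$.

Restrict $w$ to the stack $\cn$ for the index $j$. Keep all the odd generators of $H^*(\cn)$, but specialize the even ones into $B_0=\Q[z^{\pm1},f]/(f^2)$. Consider the monomials consisting of one odd generator with index $1$, one with index $2$, and a coefficient in $B_0$. Their degree in $A_M$ is at most $2+2(2h_M-1)=4h_M\le2c_M$. They do not occur in the ideal generated by $I_M$. This is clear below degree $2c_M$. Degree $2c_M$ is reached only if $M'=SL_2$, and then by the monomial $fb^1b^2$ of $A_M$. This has non-zero weight, whereas $I_M^{2c_M}$ has dimension at most one and so is fixed by $\Sp$.

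Thus \eqref{eq:loc} computes the coefficients of these monomials:
$$\sum_{k,l}p_{kl}\,b_k^1b_l^2=(\lambda_je_++\lambda_-e_-)\,u_1u_2\qquad\text{over }B_0 ,$$
where $\lambda_-\in\Q$, and $\lambda_-=0$ if $\deg\fu>0$. The factor in parentheses is not zero. Indeed $e_+$ is a unit, and when $\deg\fu=0$ the classes $e_\pm=C_\pm z^c(1\pm f/z)$ are linearly independent over $\Q$.

The restricted classes $b^i_k$ are obtained from the odd generators of $H^*(\cn)$ by the Jacobian matrix of $\ft/W_M\to\ft/W$. After our specialization this matrix is evaluated at $z\varpi$, where it is invertible, and $u_i=\sum_k\nu_kz^{1-k}b_k^i$. So the image of $p_{hh}$ in $B_0$ is
$$\nu_h^2\,z^{2-2h}(\lambda_je_++\lambda_-e_-).$$
It is non-zero by Lemma \ref{lem:nu}, which proves the claim.

By Lemma \ref{lem:count} we now have $\Delta(U)=(\Lambda^2_0H\otimes U')\oplus(\theta\otimes U'')$, for subspaces $U',U''\subset A_0$ with $\dim U'=s>\dim U''$. Choose a linear form on $A_0$ which vanishes on $U''$ but not on $U'$. Composing $\Delta$ with it gives a $\Gamma$-equivariant map $U\to\Lambda^2H$ with image $\Lambda^2_0H$. So $\sigma_h$ preserves the hyperplane $\Lambda^2_0H$, and hence preserves the intersection form up to a scalar.
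\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ringG}]
Let $G$ again be arbitrary. The genera agree, by Theorem \ref{thm:main}. By \eqref{eq:cbound} we have $c\ge h+1$, so $A\to H^*(\cs^s)$ is bijective in degrees $\le2h$. Take $k=2$ in type $A$ and $k=h$ otherwise. By Propositions \ref{prop:vb} and \ref{prop:G} and Lemma \ref{lem:gamma}, the given isomorphism induces a similitude on the indecomposables of degree $2k-1$.

By \eqref{eq:indec} these indecomposables form the Hodge structure $H^1(X)(1-k)$. The image of $H^{2k-1}(\cs^s,\Z)$ in it is stable under the mapping class group, so by Lemma \ref{lem:lattice} it is a multiple of $H^1(X,\Z)$. The same holds for $X_1$. After rescaling we obtain an isomorphism of Hodge structures $H^1(X,\Z)\simeq H^1(X_1,\Z)$ which preserves the intersection forms up to a scalar. Both forms are principal polarizations, so the scalar is $1$, and $X\simeq X_1$ by the classical Torelli theorem.
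\end{proof}

\begin{thebibliography}{GGL}

\bibitem[AS1]{AS1} D. Arapura, P. Sastry, \emph{Intermediate Jacobians of moduli spaces}, arXiv:alg-geom/9612007.

\bibitem[AS2]{AS2} D. Arapura, P. Sastry, \emph{Intermediate Jacobians and Hodge structures of moduli spaces}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000); arXiv:math/9908037.

\bibitem[AB1]{AB} M. F. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

\bibitem[AB2]{AB2} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).

\bibitem[Ba]{Ba} V. Balaji, \emph{Intermediate Jacobian of some moduli spaces of vector bundles on curves}, Amer. J. Math. 112 (1990).

\bibitem[Be]{Be} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem[BH]{BH} I. Biswas, N. Hoffmann, \emph{A Torelli theorem for moduli spaces of principal bundles over a curve}, arXiv:1003.4061.

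\bibitem[BM]{BM} I. Biswas, V. Mu\~noz, \emph{Torelli theorem for the moduli spaces of connections on a Riemann surface}, Topology 46 (2007).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Dh]{Dh} A. Dhillon, \emph{On the cohomology of moduli of vector bundles}, arXiv:math/0310299.

\bibitem[Ge]{Ge} M. Geck, \emph{On the construction of semisimple Lie algebras and Chevalley groups}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem[GGL]{GGL} S. Ghosh, T. Gong, M. Lieblich, \emph{Torelli theorem for the moduli spaces of twisted vector bundles on smooth projective curves}, arXiv:2610.25500.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem[Ha]{Ha} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. 4 (1967).

\bibitem[KP]{KP} A. Kouvidakis, T. Pantev, \emph{The automorphism group of the moduli space of semi stable vector bundles}, Math. Ann. 302 (1995).

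\bibitem[MN]{MN} D. Mumford, P. Newstead, \emph{Periods of a moduli space of bundles on curves}, Amer. J. Math. 90 (1968).

\bibitem[Mu]{Mu} V. Mu\~noz, \emph{Torelli theorem for the moduli spaces of pairs}, arXiv:0806.2527.

\bibitem[NR1]{NR1} M. S. Narasimhan, S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. 89 (1969).

\bibitem[NR2]{NR2} M. S. Narasimhan, S. Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975).

\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem[Ra]{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. 213 (1975); \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996).

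\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988); \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Ty]{Ty} A. N. Tyurin, \emph{Analogues of Torelli's theorem for multidimensional vector bundles over an arbitrary algebraic curve}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970).

\bibitem[Za]{Za} D. Zagier, \emph{On the cohomology of moduli spaces of rank two vector bundles over curves}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995.

\end{thebibliography}
\end{document}
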